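\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{empt}[prop]{}
\newtheorem{ntn}[prop]{Notation}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{prop}

\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\wt}{\widetilde}
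\newcommand{\Dm}{\D^{(m)}_{X}}
\newcommand{\Dhat}{\widehat{\D}^{(m)}_{\X}}
\newcommand{\Ddag}{\D^{\dag}_{\X,\Q}}
\newcommand{\Dcoh}{D^{\mathrm{b}}_{\mathrm{coh}}}

\begin{document}

\title{A short proof of the Betti number estimates in $p$-adic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caro bounded the Betti numbers of an overholonomic $F$-complex pulled back to \'etale coverings of a product of curves. We give a short proof of his theorem, based on reduction to the special fiber and on Artin vanishing.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X$ be a product of $n$ projective smooth connected curves over an algebraically closed field of characteristic $p$. Replace the factors by connected finite \'etale coverings of degrees $d_1,\dots,d_n$, and pull back a fixed $l$-adic perverse sheaf. By a theorem of Beilinson, Bernstein and Deligne (see \cite[4.5.1]{BBD}), the Betti numbers of the pull-back are $O(d_1\cdots d_n)$, and in degree $r\geq 1$ the $r$ smallest factors can be left out of this product. The same statement for Berthelot's arithmetic $\D$-modules is the main theorem of Caro's paper \cite{Caro} (see \cite[2.2.6]{Caro}, or \ref{main} below). Our purpose is to give a simpler proof of it.

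Caro's proof, the only one known to us, projects onto one of the curves. He first shows that the direct image is an isocrystal on an open set which is independent of the covering (\cite[1.4.2]{Caro}). This requires de Jong's alterations, Kedlaya's semistable reduction theorem and a description of the characteristic variety of a log extendable isocrystal. He then bounds Euler characteristics on the curve by means of the index formulas of Berthelot and of Christol--Mebkhout, the Fourier transform, and a formula of Abe--Marmora.

Our argument calls on none of these results. In the first section, we prove the bound $O(d_1\cdots d_n)$ for every \emph{coherent} $\D^\dag$-module. We choose an integral model of finite level, reduce it to the special fiber, and resolve the reduction by modules induced from line bundles. These choices are made on $X$, before any covering is given, so that it only remains to count sections of line bundles on curves. In the second section, we deduce the finer bound in positive degrees. We remove from each covering curve a \emph{single point}, rather than a whole fiber. What is left of the product is affine, so its cohomology vanishes in positive degrees. Each divisor removed is one copy of a product of $n-1$ covering curves, and is handled by induction. The foundational results that we take for granted are stated in \ref{models}, \ref{operations} and \ref{formalism}. None of them involves a bound that is uniform in the covering.

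The tools themselves are not new. Resolution by induced modules is the classical way to prove that projective direct images preserve coherence (see \cite[2.5]{HTT}). Reduction of an integral model is how Berthelot defines characteristic varieties (see \cite[5.2]{Beintro}), and the injection behind Lemma \ref{semicont} is used in \cite[1.2.6]{Caro}, following Virrion, to bound such varieties; we apply it directly to dimensions. The second section is an argument of weak Lefschetz type, in the tradition of Katz \cite{Katz}. The closest argument of this kind that we know is due to Roy Choudhury and Shuddhodan \cite{RS}, who bound the Betti numbers of the pull-backs of an \'etale perverse sheaf under the multiplication maps of an abelian variety. They use Artin vanishing along a transversal flag of complete intersections, and control Euler characteristics by Saito's characteristic cycles. Here neither transversality nor Euler characteristics are needed.

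\subsection*{Conventions and notation}

We fix a complete discrete valuation ring $\V$ of mixed characteristic $(0,p)$, with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $k$. Frobenius structures, which only occur in the second section, refer to a fixed lifting to $\V$ of a power of the Frobenius of $k$. Varieties are quasi-projective over $k$, and $p_U\colon U\to \Spec k$ is the structural morphism of $U$. A gothic letter stands for a formal $\V$-scheme and the same roman letter for its special fiber.

The category $F\text{-}D^{\mathrm b}_{\mathrm{ovhol}}(U/K)$ of overholonomic $F$-complexes, its operations and its t-structure are those of \cite[1.1, 1.2]{AC}. We write $F\text{-}D^{\leq 0}(U/K)$ for the subcategory of objects in degrees $\leq 0$. If $\X$ is proper and smooth, an overholonomic $F$-complex on $X$ is in particular an object of $\Dcoh(\Ddag)$, and the t-structure is the usual one. For a morphism between such formal schemes, $f^!$ and $f_+$ are Berthelot's functors. For an overholonomic $F$-complex $\E$ on $U$, or for a coherent complex on a proper smooth lifting of $U$, we put
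\[
h^r(U,\E):=\dim_K H^r p_{U+}(\E).
\]

Throughout, $X_1,\dots,X_n$ are projective smooth connected curves over $k$ and $X:=\prod_{a=1}^n X_a$. We allow $n=0$, in which case $X=\Spec k$. By a \emph{covering} of $X$ we always mean a product
\[
\alpha=\prod_{a=1}^n\alpha_a\colon\ \wt X=\prod_{a=1}^n \wt X_a\longrightarrow X,
\]
where each $\alpha_a\colon \wt X_a\to X_a$ is finite \'etale and each $\wt X_a$ is connected and nonempty. We put $d_a:=\deg\alpha_a$, so that $\deg\alpha=d_1\cdots d_n$.

We fix once and for all a closed point $x_a\in X_a$ and a proper smooth formal lifting $\X_a$ of $X_a$ (see \cite[III]{SGA1}), and we put $\X:=\prod_a\X_a$. Every covering lifts uniquely to a finite \'etale morphism $\wt\X\to\X$ (see \cite[I.8]{SGA1}), still denoted by $\alpha$.

\section{Linear growth for coherent complexes}

\subsection{Preliminaries on modules of finite level}

\begin{empt}[Integral models]
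\label{models}
For $m\geq 0$, consider Berthelot's sheaves of differential operators
\begin{equation}
\label{three}
\Dm=\Dhat/\pi\Dhat\ \longleftarrow\ \Dhat\ \longrightarrow\ \Ddag .
\end{equation}
We use the following facts.
\begin{enumerate}
\item These three sheaves of rings are coherent. The first is quasi-coherent over $\OO_X$, the second has no $\pi$-torsion, and the third is flat over the second (see \cite[2.2, 3.1, 3.3, 3.5, 3.6]{Be1}).
\item If $\E$ is a coherent $\Ddag$-module, there are an integer $m$ and a coherent $\Dhat$-module $\M$ without $\pi$-torsion such that $\E\simeq\Ddag\otimes_{\Dhat}\M$ (see \cite[3.6.2, 3.4.4, 3.4.5]{Be1}). We call $\M$ a \emph{model} of $\E$.
\end{enumerate}
\end{empt}

\begin{empt}[Inverse and direct images]
\label{operations}
Let $\alpha$ be a covering. Let $\D$ be one of the three sheaves of \eqref{three} and let $\wt\D$ be its analogue on $\wt\X$. Let $\wt\omega$ be the corresponding right $\wt\D$-module of $n$-forms, namely $\omega_{\wt X}$, $\omega_{\wt\X}$ or $\omega_{\wt\X,\Q}$. Since $\alpha$ is \'etale, the pull-back of functions extends to a ring homomorphism $\alpha^{-1}\D\to\wt\D$. These homomorphisms and these module structures are compatible with the arrows of \eqref{three}.

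For $\NN\in\Dcoh(\D)$ and $\NN'\in\Dcoh(\wt\D)$, the extraordinary inverse image and the direct image to the base are
\[
\alpha^!\NN=\wt\D\Lotimes_{\alpha^{-1}\D}\alpha^{-1}\NN,
\qquad
p_{\wt X+}\NN'=\RG\bigl(\wt X,\ \wt\omega\Lotimes_{\wt\D}\NN'\bigr)
\]
(on coherent complexes the tensor products need no completion). Smooth inverse images and proper direct images preserve $\Dcoh$ (see \cite[2.2, 2.4]{Beintro}, \cite[3.4.6, 3.5.3]{Beintro} and \cite[4.3.4, 4.3.8]{Beintro} for the three cases). Hence
\begin{equation}
\label{defC}
C(\alpha,\NN):=p_{\wt X+}\alpha^!\NN\simeq
\RG\bigl(\wt X,\ \wt\omega\Lotimes_{\alpha^{-1}\D}\alpha^{-1}\NN\bigr)
\end{equation}
is a bounded complex whose cohomology is finitely generated over $k$, $\V$ or $K$ respectively.

When $\D=\Ddag$, the complex $\wt\omega\Lotimes_{\wt\D}\NN'$ is the shifted de Rham complex $\Omega^\bullet_{\wt\X}\otimes\NN'[n]$ (see \cite[4.3.6]{Beintro}), and $\alpha^!$ sends modules to modules. Thus $H^rC(\alpha,\E)=0$ for $r<-n$ if $\E$ is a coherent $\Ddag$-module.
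\end{empt}

\begin{lem}
\label{semicont}
Let $\M$ be a model of a coherent $\Ddag$-module $\E$. For every covering $\alpha$ and every integer $r$,
\[
\dim_K H^rC(\alpha,\E)\leq\dim_k H^rC(\alpha,\M/\pi\M).
\]
\end{lem}

\begin{proof}
By flatness, $\E\simeq\Ddag\Lotimes_{\Dhat}\M$. Since $\M$ has no $\pi$-torsion, $\M/\pi\M\simeq\Dm\Lotimes_{\Dhat}\M$. By \eqref{defC} and associativity of the tensor product, the complexes $C(\alpha,\M/\pi\M)$, $C(\alpha,\M)$ and $C(\alpha,\E)$ are therefore the values of the single functor
\[
\RG\bigl(\wt X,\ -\Lotimes_{\alpha^{-1}\Dhat}\alpha^{-1}\M\bigr)
\]
at $\omega_{\wt X}$, $\omega_{\wt\X}$ and $\omega_{\wt\X,\Q}$.

Put $H:=H^rC(\alpha,\M)$. Cohomology on the noetherian space $\wt X$ commutes with filtered inductive limits, so $H^rC(\alpha,\E)\simeq H\otimes_\V K$. The exact sequence $0\to\omega_{\wt\X}\xrightarrow{\pi}\omega_{\wt\X}\to\omega_{\wt X}\to0$ gives an injection $H/\pi H\hookrightarrow H^rC(\alpha,\M/\pi\M)$. Finally, $H$ is finitely generated over $\V$, so $\dim_K(H\otimes_\V K)\leq\dim_k(H/\pi H)$.
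\end{proof}

\subsection{Estimates on the special fiber}

\begin{lem}
\label{linebundle}
Let $\LL=\LL_1\boxtimes\dots\boxtimes\LL_n$, where $\LL_a$ is a line bundle on $X_a$. There is a constant $c(\LL)$ such that, for every covering $\alpha$,
\[
\sum_q\dim_kH^q(\wt X,\alpha^*\LL)\leq c(\LL)\deg\alpha .
\]
\end{lem}

\begin{proof}
Put $e_a:=\deg\LL_a$ and $e'_a:=\deg(\omega_{X_a}\otimes\LL_a^{-1})$. On a projective smooth connected curve, the space of sections of a line bundle of degree $e$ has dimension at most $|e|+1$. Using Serre duality and $\omega_{\wt X_a}\simeq\alpha_a^*\omega_{X_a}$, we obtain
\[
\dim_kH^0(\wt X_a,\alpha_a^*\LL_a)\leq d_a|e_a|+1,
\qquad
\dim_kH^1(\wt X_a,\alpha_a^*\LL_a)\leq d_a|e'_a|+1 .
\]
By the K\"unneth formula, we can take $c(\LL):=\prod_a(|e_a|+|e'_a|+2)$.
\end{proof}

\begin{prop}
\label{special}
Let $\G$ be a coherent $\Dm$-module. There is a constant $c(\G)$ such that, for every covering $\alpha$ and every $r\geq-n$,
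\[
\dim_kH^rC(\alpha,\G)\leq c(\G)\deg\alpha .
\]
\end{prop}

\begin{proof}
1) We resolve $\G$ on $X$. Consider the ample line bundle $\OO_X(1):=\OO_{X_1}(x_1)\boxtimes\dots\boxtimes\OO_{X_n}(x_n)$. Being quasi-coherent over $\OO_X$, the sheaf $\G$ is the filtered union of its coherent $\OO_X$-submodules. Since $\G$ is of finite type over $\Dm$ and $X$ is quasi-compact, one of these submodules generates $\G$ over $\Dm$. This submodule is a quotient of $\OO_X(-N_0)^{\oplus b_0}$ for some integers $N_0$ and $b_0$. We get a $\Dm$-linear surjection $\Dm\otimes_{\OO_X}\OO_X(-N_0)^{\oplus b_0}\to\G$, whose kernel is again coherent. Iterating, we obtain a resolution
\[
\cdots\to\PP_1\to\PP_0\to\G\to0,
\qquad
\PP_j=\Dm\otimes_{\OO_X}\OO_X(-N_j)^{\oplus b_j}.
\]

2) Now let $\alpha$ be a covering. The $\alpha^{-1}\Dm$-modules $\alpha^{-1}\PP_j$ are locally free and resolve $\alpha^{-1}\G$. By \eqref{defC}, $C(\alpha,\G)$ thus computes the hypercohomology of a complex of sheaves of $k$-vector spaces whose term of degree $-j$ is
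\[
\omega_{\wt X}\otimes_{\alpha^{-1}\Dm}\alpha^{-1}\PP_j
\ \simeq\
\omega_{\wt X}\otimes_{\alpha^{-1}\OO_X}\alpha^{-1}\OO_X(-N_j)^{\oplus b_j}
\ \simeq\
\alpha^*\bigl(\omega_X(-N_j)\bigr)^{\oplus b_j}.
\]
This gives a spectral sequence
\[
E_1^{-j,q}=H^q\bigl(\wt X,\alpha^*(\omega_X(-N_j))\bigr)^{\oplus b_j}
\ \Longrightarrow\ H^{q-j}C(\alpha,\G).
\]
As $\wt X$ is a noetherian space of dimension $n$, it is concentrated in the strip $0\leq q\leq n$ and converges. Only terms with $j\leq2n$ contribute to a total degree $r\geq-n$. Each $\omega_X(-N_j)$ is an external product of line bundles, so by Lemma \ref{linebundle} we can take
\[
c(\G):=\sum_{j=0}^{2n}b_j\,c\bigl(\omega_X(-N_j)\bigr).\qedhere
\]
\end{proof}

\subsection{The result}

\begin{thm}
\label{linear}
Let $\E\in\Dcoh(\Ddag)$. There is a constant $c_0(\E)$ such that, for every covering $\alpha$ and every integer $r$,
\[
h^r(\wt X,\alpha^!\E)\leq c_0(\E)\deg\alpha .
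\]
\end{thm}

\begin{proof}
The truncation triangles give $h^r(\wt X,\alpha^!\E)\leq\sum_sh^{r-s}(\wt X,\alpha^!\mathcal H^s\E)$, and only finitely many $\mathcal H^s\E$ are nonzero. We may therefore assume that $\E$ is a module, and then that $r\geq-n$ (see \ref{operations}). Choose a model $\M$ of $\E$. By Lemma \ref{semicont} and Proposition \ref{special}, the constant $c_0(\E):=c(\M/\pi\M)$ has the required property.
\end{proof}

\section{Betti number estimates}

\subsection{Products of punctured curves}

\begin{empt}[Overholonomic complexes]
\label{formalism}
We use the following properties of overholonomic $F$-complexes.
\begin{enumerate}
\item They are preserved by the functors $f^!$ and $f_+$, which are compatible with composition (see \cite[1.1.7, 1.3.14]{AC}). If $i$ is a closed immersion and $j$ is the complementary open immersion, there is an exact triangle $i_+i^!\FF\to\FF\to j_+j^!\FF\to+1$ (see \cite[1.1.8.(ii)]{AC}).

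\item Restriction to an open subvariety preserves $D^{\leq0}$, by definition of the t-structure. If $f\colon\Y\to\X$ is a morphism of connected proper smooth formal schemes, then $f^![\dim X-\dim Y]$ also preserves $D^{\leq0}$, because it is the derived tensor product $\D^\dag_{\Y\to\X,\Q}\Lotimes_{f^{-1}\Ddag}f^{-1}(-)$ (see \cite[4.3]{Beintro}).

\item (Artin vanishing.) If $U$ is affine and $\FF\in F\text{-}D^{\leq0}(U/K)$, then $h^r(U,\FF)=0$ for $r\geq1$ (see \cite[1.3.13.(i)]{AC}).

\item For a covering $\alpha$, we have $\alpha^+\simeq\alpha^!$. This is the case of relative dimension $0$ of the comparison of the two inverse images under a smooth morphism (see \cite[\S3, \S5]{Abe}).
\end{enumerate}
\end{empt}

\begin{ntn}
\label{pointed}
A \emph{pointed covering} is a covering $\alpha$ together with one point $\wt x_a\in\alpha_a^{-1}(x_a)$ for each $a$. For a subset $S$ of $\{1,\dots,n\}$ and an overholonomic $F$-complex $\E$ on $X$, we then put
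\[
\wt X_S:=\prod_{a\in S}\bigl(\wt X_a\setminus\{\wt x_a\}\bigr)\times\prod_{a\notin S}\wt X_a\ \subset\ \wt X,
\qquad
h^r_S(\alpha,\E):=h^r\bigl(\wt X_S,(\alpha^!\E)|\wt X_S\bigr).
\]
We have $\wt X_\emptyset=\wt X$. Since the curves $\wt X_a$ are connected, $\wt X_{\{1,\dots,n\}}$ is affine.

For an integer $t\geq0$, we put
\[
\delta_t(\alpha):=\max\Bigl\{\prod_{a\in A}d_a\ \Big|\ A\subset\{1,\dots,n\},\ |A|\leq t\Bigr\},
\]
and for $t<0$ we put $\delta_t(\alpha):=0$. The number $\delta_t(\alpha)$ is nondecreasing in $t$, and equals $\deg\alpha$ for $t\geq n$.
\end{ntn}

\begin{prop}
\label{punctured}
Let $\E\in F\text{-}D^{\leq0}(X/K)$. There is a constant $c(\E)$ such that, for every pointed covering $\alpha$, every $S\subset\{1,\dots,n\}$ and every integer $r$,
\[
h^r_S(\alpha,\E)\leq c(\E)\,\delta_{n-r}(\alpha).
\]
\end{prop}

\begin{proof}
We use induction on $n$. If $n=0$, then $\E$ is a bounded complex of $K$-vector spaces with finite dimensional cohomology, concentrated in degrees $\leq0$, and the assertion is clear. Let $n\geq1$.

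1) We bound the effect of one more puncture. Fix $a\in\{1,\dots,n\}$. Put $Y:=\prod_{b\neq a}X_b$, and let $i\colon Y\hookrightarrow X$ be the closed immersion whose $a$th coordinate is $x_a$. It lifts to the formal schemes, because $x_a$ lifts to a $\V$-point of $\X_a$. By \ref{formalism}.1 and \ref{formalism}.2,
\[
\E_a:=i^!\E[1]\ \in\ F\text{-}D^{\leq0}(Y/K).
\]
This complex does not depend on any covering. Let $c(\E_a)$ be the constant given by the induction hypothesis.

Let $\alpha$ be a pointed covering of $X$. Forgetting the factor $a$ gives a pointed covering $\beta\colon\wt Y\to Y$. Let $\wt\imath\colon\wt Y\hookrightarrow\wt X$ be the closed immersion whose $a$th coordinate is $\wt x_a$. Since $\alpha\circ\wt\imath=i\circ\beta$, we have
\[
\wt\imath^{\,!}\alpha^!\E\simeq\beta^!\E_a[-1].
\]
Suppose $a\notin S$. Then $\wt\imath$ identifies $\wt Y_S$ with the closed complement of $\wt X_{S\cup\{a\}}$ in $\wt X_S$. Applying $p_{\wt X_S+}$ to the localization triangle, and omitting restrictions from the notation, we get the exact sequence
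\[
H^{r-1}p_{\wt Y_S+}(\beta^!\E_a)\to
H^rp_{\wt X_S+}(\alpha^!\E)\to
H^rp_{\wt X_{S\cup\{a\}}+}(\alpha^!\E)\to
H^rp_{\wt Y_S+}(\beta^!\E_a).
\]
As $Y$ has $n-1$ factors, the outer terms have dimension at most $c(\E_a)\,\delta_{n-r}(\beta)$ and $c(\E_a)\,\delta_{n-1-r}(\beta)$ respectively. Moreover $\delta_{n-1-r}(\beta)\leq\delta_{n-r}(\beta)\leq\delta_{n-r}(\alpha)$. Hence
\begin{equation}
\label{onestep}
\bigl|h^r_S(\alpha,\E)-h^r_{S\cup\{a\}}(\alpha,\E)\bigr|\leq c(\E_a)\,\delta_{n-r}(\alpha).
\end{equation}

2) Let $S$ and $T$ be any two subsets of $\{1,\dots,n\}$. One passes from $S$ to $T$ by adding or removing each index at most once, so \eqref{onestep} gives
\[
h^r_S(\alpha,\E)\leq h^r_T(\alpha,\E)+\Bigl(\sum_{a=1}^nc(\E_a)\Bigr)\delta_{n-r}(\alpha).
\]
If $r\leq0$, take $T=\emptyset$. By Theorem \ref{linear}, $h^r_T(\alpha,\E)\leq c_0(\E)\deg\alpha=c_0(\E)\,\delta_{n-r}(\alpha)$.

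If $r\geq1$, take $T=\{1,\dots,n\}$. Then $\wt X_T$ is affine and $(\alpha^!\E)|\wt X_T$ lies in $D^{\leq0}$ by \ref{formalism}.2, so $h^r_T(\alpha,\E)=0$ by \ref{formalism}.3.

In both cases the required inequality holds with $c(\E):=c_0(\E)+\sum_{a=1}^nc(\E_a)$.
\end{proof}

\subsection{The result and some remarks}

\begin{thm}[Caro, {\cite[2.2.6]{Caro}}]
\label{main}
Let $X=\prod_{a=1}^nX_a$ be a product of projective smooth connected curves over the algebraically closed field $k$, and let $\E\in F\text{-}D^{\leq0}(X/K)$. One can find a constant $c(\E)$ with the following property. For each $a$, let $\alpha_a\colon\wt X_a\to X_a$ be finite \'etale of degree $d_a$, with $\wt X_a$ connected. Let $\alpha\colon\wt X\to X$ be the product of the $\alpha_a$ and let $\wt\E:=\alpha^+(\E)$. Then:
\begin{enumerate}
\item $\dim_KH^rp_{\wt X+}(\wt\E)\leq c(\E)\prod_{a=1}^nd_a$ for all $r\in\Z$;
\item $\dim_KH^rp_{\wt X+}(\wt\E)\leq c(\E)\max\bigl\{\prod_{a\in A}d_a\ \big|\ A\subset\{1,\dots,n\},\ |A|=n-r\bigr\}$ for all $r\geq1$, the maximum being read as $0$ when $r>n$.
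\end{enumerate}
\end{thm}

\begin{proof}
By \ref{formalism}.4, $\wt\E\simeq\alpha^!\E$. Choose any point $\wt x_a$ above each $x_a$. Proposition \ref{punctured} with $S=\emptyset$ gives
\[
\dim_KH^rp_{\wt X+}(\wt\E)\leq c(\E)\,\delta_{n-r}(\alpha).
\]
We always have $\delta_{n-r}(\alpha)\leq\prod_ad_a$, which proves 1. For $r\geq1$, the number $\delta_{n-r}(\alpha)$ is the maximum appearing in 2, because every $d_a$ is at least $1$.
\end{proof}

\begin{rem}
In order to have a Fourier transform, \cite[2.2]{Caro} assumes that $K$ contains a root of $t^{p-1}+p$ which is fixed by the lifting of Frobenius. The proof above does not use this assumption.
\end{rem}

\begin{rem}
By Theorem \ref{linear}, the first estimate requires neither holonomicity nor a Frobenius structure. The second one fails for general coherent modules. Indeed, let $n=1$, let $X$ have genus $g\geq2$, and take $\E:=\Ddag\otimes_{\OO_\X}\omega_\X^{-1}$. By \eqref{defC}, $p_{\wt X+}\alpha^!\E\simeq\RG(\wt\X,\OO_{\wt\X,\Q})$, so $h^1(\wt X,\alpha^!\E)=d_1(g-1)+1$ is unbounded. In the proof of \ref{punctured}, overholonomicity ensures that the complexes $\E_a$ and their successive restrictions remain coherent.
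\end{rem}

\end{document}
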